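\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Fr}{\mathbb{F}_r}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\sumi}{\sum_{i=1}^n}
\def\bib{\par\noindent\hangindent=0.5 true cm\hangafter=1}

\begin{document}

\title{\bf The non-smooth bootstrap of residual processes in regression: sharp ranges of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the location model $Y=m(X)+\eps$, Neumeyer and Van Keilegom (2017) proved that the classical residual bootstrap reproduces the law of the residual empirical process. They treated a univariate kernel estimator and a linear model of fixed dimension. We determine how far this remains true. For a general linear smoother, and errors with finite variance and uniformly continuous density, a condition on the mean squared error and the trace replaces all smoothness requirements on the fitted function. Under that condition we characterize consistency of the bootstrap. For the Nadaraya--Watson estimator and a Lipschitz error density the bootstrap works for bandwidths $n^{-1/2}\ll h\ll n^{-1/4}$, and it can fail at either endpoint. For least squares with $p$ parameters it works for every design if $p=o(n^{1/2})$, and this rate cannot be improved. If the model has an intercept, the leverages tend to zero and the error law is regular, then it is consistent if and only if $p=o(n^{3/4})$.
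\end{abstract}

\noindent{\bf Key words:} Empirical distribution function, increasing dimension, linear regression, linear smoother, nonparametric regression, residual bootstrap.

\section{Introduction}

Suppose that the observations follow the model
\begin{equation}\label{model}
Y_i=m(X_i)+\eps_i,\qquad i=1,\dots,n,
\end{equation}
where the errors are i.i.d., are independent of the covariates, and have mean zero, variance $\sigma^2$, distribution function $F$ and density $f$. The natural estimator of $F$ is the empirical distribution function of the residuals $Y_i-\hat m(X_i)$. Its asymptotic theory can be found in Koul (2002) for linear models, in Akritas and Van Keilegom (2001) for kernel estimators, and in Neumeyer and Van Keilegom (2010) for multivariate local polynomials. The limit depends on $f$, so tests built on this estimator are usually calibrated by resampling.

Koul and Lahiri (1994) and Neumeyer (2009) justified resampling from a smoothed distribution of the residuals. Neumeyer and Van Keilegom (2017) showed that the smoothing can be omitted, and theirs is the work closest to ours. In the nonparametric case they assume a univariate covariate, twice differentiable $m$, a positive error density with bounded derivative, seven moments, and bandwidths in a subrange of $n^{-1/3}\ll h\ll n^{-1/4}$. In the linear case they assume a fixed dimension $p$, leverages of order $1/n$, and more than three moments.

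When $p$ grows, Portnoy (1986) found, for designs resembling a random sample, that the residual process acquires a drift at $p\asymp n^{1/2}$. Mammen (1996) gave expansions beyond that point, where the drift dominates. For arbitrary designs with an intercept, Chen and Lockhart (2001) obtained the classical limit when $p^3\log^2p=o(n)$, assuming finite variance and bounded $f'$. The bootstrap results for residual processes with growing $p$ that we know of concern the smooth bootstrap, for weighted processes in possibly nonlinear models. They require $p^3\log^6n=o(n)$ (Tan, Guo and Zhu (2022)) or $p^3\log n=o(n)$ (Hu, Li and Xia (2026)).

In this paper we find the range in which the non-smooth bootstrap is valid. Our first result applies to linear smoothers in any dimension and asks only for a finite variance and a uniformly continuous density. It contains both cases of Neumeyer and Van Keilegom (2017). It also improves the rate of Chen and Lockhart (2001) to $p^2=o(n)$, which is best possible. Our second result shows that, for designs with small leverages, the bootstrap continues to work after the residual process has ceased to converge. It reproduces the diverging drift exactly as long as $p=o(n^{3/4})$.

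Both results rest on a uniform approximation, Lemma \ref{key}, which uses matrix norms of the smoother in place of entropy bounds and applies directly to discrete error laws. We do not treat nonlinear estimators or tuning parameters that depend on the responses. We also do not claim that the moment and smoothness assumptions of the second result are minimal.

Section \ref{nonp} deals with nonparametric regression and Section \ref{lin} with the linear model. Section \ref{ex} gives examples showing that the rates are sharp. The Appendix contains the regularity conditions and the proofs.

\section{Nonparametric regression}\label{nonp}

The covariates may take values in any space, and we argue conditionally on them. Write $\bm=(m(X_i))_{i\le n}$ and $\hat\bm=(\hat m(X_i))_{i\le n}$. We assume that
$$\hat\bm=S\,(Y_1,\dots,Y_n)^T$$
for an $n\times n$ matrix $S=S_n$ that depends only on the covariates. We write $\|\cdot\|$ for the Euclidean and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\one$ for the vector of ones.

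Let $\hat F_n$ be the empirical distribution function of the residuals $\hat\eps_i=Y_i-\hat m(X_i)$, and $\hat F_{0,n}$ that of the centered residuals. Draw $\eps_1^*,\dots,\eps_n^*$ independently from $\hat F_{0,n}$, put $Y_i^*=\hat m(X_i)+\eps_i^*$, and refit with the same $S$. Let $\hat F_{0,n}^*$ be the empirical distribution function of the resulting residuals. The two processes to be compared are
$$R_n=n^{1/2}(\hat F_n-F),\qquad R_n^*=n^{1/2}(\hat F^*_{0,n}-\hat F_{0,n}).$$
With $E^*$ denoting expectation given the data, we call the bootstrap \emph{consistent} if
\begin{equation}\label{cons}
\sup_\varphi|E^*\varphi(R_n^*)-E\varphi(R_n)|\to0\quad\text{in (outer) probability}.
\end{equation}
The supremum is over measurable functionals that are bounded by one and $1$-Lipschitz for the supremum norm. If $R_n$ has a tight weak limit, this is conditional weak convergence of $R_n^*$ to the same limit. We denote by $W$ the centered Gaussian process with
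$$Cov(W(y_1),W(y_2))=Cov\big(I\{\eps_1\le y_1\}+f(y_1)\eps_1,\ I\{\eps_1\le y_2\}+f(y_2)\eps_1\big).$$

Two quantities govern the problem:
\begin{equation}\label{qD}
q_n=1+\sumi|S_{ii}|+\|S\|_F^2+\|S\bm-\bm\|^2,\qquad D_n=n^{-1/2}\one^T(S-I)(\hat\bm-\bm).
\end{equation}
Apart from the diagonal term, $q_n$ has the order of $1+E\|\hat\bm-\bm\|^2$. Our assumptions \ref{A1}--\ref{A3} say that $\sigma^2<\infty$, that $f$ is uniformly continuous with modulus $\omega$, that $\|S\|$ is bounded, and that $q_n^{1/2}\omega((q_n/n)^{1/2})\to0$. For Lipschitz $f$ the last condition is $q_n=o(n^{1/2})$.

\begin{Theorem}\label{th1}
Assume \ref{A1}--\ref{A3} in the Appendix.
\begin{enumerate}[label=(\alph*)]
\item Uniformly in $y\in\R$,
$$R_n(y)=n^{-1/2}\sumi\big(I\{\eps_i\le y\}-F(y)+f(y)(\hat m(X_i)-m(X_i))\big)+o_P(1).$$
\item The bootstrap sample can be constructed together with a copy $R_n'$ of $R_n$, independent of the data, such that $\|R_n^*-R_n'-D_nf\|_\infty=o_P(1)$. The bootstrap is consistent if and only if $D_n=o_P(1)$.
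\item The process $n^{1/2}(\hat F_{0,n}-F)$ converges weakly to $W$. If the bootstrap residuals are also centered before $R_n^*$ is formed, then $R_n^*$ converges weakly to $W$ given the data, in probability, whatever the behavior of $D_n$.
\end{enumerate}
\end{Theorem}

If $S$ is the orthogonal projection onto a space containing the constants, then $D_n=0$ and the limit is $W$. For instance, let $m$ be H\"older of order $\alpha>d/2$ on $[0,1]^d$ and let $f$ be Lipschitz. Fit polynomials of degree $\lfloor\alpha\rfloor$ on each of $J\asymp n^{d/(2\alpha+d)}$ equal cubes. Then $q_n=O(J+nJ^{-2\alpha/d})=o(n^{1/2})$. So the bootstrap is consistent for every design and without undersmoothing, although $\hat m$ is discontinuous.

We now return to the setting of Theorem 2.1 in Neumeyer and Van Keilegom (2017). The covariates are i.i.d.\ on $[0,1]$, and $S_{ij}=k_h(X_i-X_j)/\sum_lk_h(X_i-X_l)$ with $k_h=k(\cdot/h)/h$ and $h=h_n$.

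\begin{Theorem}\label{th2}
Assume \ref{A1} and \ref{A4} in the Appendix. If $nh^2\to\infty$ and $nh^4\to0$, then $R_n$ converges weakly to $W$, and so does $R_n^*$ given the data, in probability.
\end{Theorem}

Here $m$, $f$ and the design density need only be Lipschitz, and two moments suffice. In particular, the theorem covers the $t_3$ errors that Neumeyer and Van Keilegom (2017) simulated but could not treat. Neither bandwidth condition can be relaxed (Example \ref{ex1}). The proofs are in the Appendix.

\section{Linear model}\label{lin}

Now let $m(X_i)=\mathbf x_{ni}^T\boldsymbol\beta$, where the fixed design matrix has rank $p=p_n\ge1$, and use least squares. Then $S$ is the hat matrix $H$, with leverages $\ell_i=H_{ii}$. We resample centered residuals as before; the centering has no effect when the model has an intercept. Since $q_n=1+2p$ and $D_n=0$, the following is a special case of Theorem \ref{th1}.

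\begin{Theorem}\label{th3}
Assume \ref{A1} and $p^{1/2}\omega((p/n)^{1/2})\to0$. Then the bootstrap is consistent for every sequence of designs. If the model has an intercept, the common limit is $W$.
\end{Theorem}

For bounded $p$ nothing is required beyond \ref{A1}. For a density that is H\"older of order $\alpha\le1$ it suffices that $p=o(n^{\alpha/(1+\alpha)})$. The rate $p=o(n^{1/2})$ for $\alpha=1$ is optimal over all designs, even for normal errors (Example \ref{ex2}).

The design in that example has leverages equal to one. If all leverages are small, much larger models are possible. The mean of $R_n$ is then approximately $pn^{-1/2}(yf(y)+\sigma^2f'(y)/2)$, a drift of the kind found by Portnoy (1986) and Mammen (1996), and it diverges when $p^2/n\to\infty$. The bootstrap applies the same distortion to $\hat F_n$, which is itself at distance of order $p/n$ from $F$. This suggests an error of order $n^{1/2}(p/n)^2$, and the next theorem confirms the resulting threshold. Assumption \ref{AL1} asks for an intercept and $\max_i\ell_i\to0$. Assumption \ref{AL2} asks for seven moments and three derivatives of $f$.

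\begin{Theorem}\label{th4}
Assume \ref{AL1} and \ref{AL2} in the Appendix.
\begin{enumerate}[label=(\alph*)]
\item The bootstrap is consistent if and only if $p=o(n^{3/4})$.
\item Suppose that $E|\eps_1|^\nu<\infty$ for some $\nu\ge7$ and that $p=O(n^\eta)$ with $\eta<\nu/(\nu+2)$. Then $R_n-ER_n$ converges weakly to $W$, and so does $R_n^*-E^*R_n^*$ given the data, in probability.
\end{enumerate}
\end{Theorem}

The threshold in (a) is the same for every admissible design and error law, and the leverages may tend to zero arbitrarily slowly. Part (b) shows that the failure beyond the threshold is caused by the mean. If all moments exist, the fluctuations are reproduced for $p=O(n^\eta)$ with any $\eta<1$. The proof is in the Appendix.

\section{Examples}\label{ex}

\begin{Example}[The bandwidth]\label{ex1}
Take uniform covariates on $[0,1]$, standard normal errors and $k=\frac12I_{[-1,1]}$, and let $0<c<\infty$. The bootstrap is inconsistent in each of the following cases:
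\begin{enumerate}[label=(\roman*)]
\item $m(x)=x^2$ and $nh^4\to c$;
\item $m=0$ and $nh^2\to c$.
\end{enumerate}
This is verified in Section \ref{pfex}.
\end{Example}

\begin{Example}[The dimension]\label{ex2}
Let the design consist of an intercept and the indicators of the first $p-1$ observations, with $pn^{-1/2}\to c\in(0,\infty)$, and let the errors be standard normal. The first $p-1$ residuals vanish, and the others are the remaining errors minus their mean. Hence $R_n(0)$ converges in law to $W(0)+c/2$.

Let $\mathbb F^*$ and $\bar\eps^*$ be the empirical distribution function and the mean of the last $n-p+1$ bootstrap errors. Then
$$R_n^*(0)=\frac{p-1}{n^{1/2}}\big(1-\mathbb F^*(\bar\eps^*)\big)+n^{1/2}(\mathbb F^*-\hat F_n)(\bar\eps^*)+n^{1/2}\big(\hat F_n(\bar\eps^*)-\hat F_n(0)\big).$$
Because $\hat F_n$ has an atom at zero, the last term equals $f(0)n^{1/2}\bar\eps^*-cI\{\bar\eps^*<0\}+o_P(1)$. The conditional limit of $R_n^*(0)$ is therefore $W(0)+c/2-cI\{Z<0\}$, where $Z$ is the normal limit of $n^{1/2}\bar\eps^*$. The two limits have different means, so the bootstrap is inconsistent.
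\end{Example}

\begin{Example}[Continuity of the density]
Fit only an intercept, and let $\eps_i+1$ be standard exponential. Put $Z_n=n^{1/2}\bar\eps$ and $Z_n^*=n^{1/2}\bar\eps^*$. Uniformly for bounded $u$ we have $n^{1/2}\hat F_n(-1+un^{-1/2})=(u+Z_n)_++o_P(1)$. Hence $R_n^*(-1)=(Z_n+Z_n^*)_+-(Z_n)_++o_P(1)$. This is below $-1/2$ with probability bounded away from zero, whereas $R_n(-1)\ge0$. So a bounded density is not sufficient.
\end{Example}

\appendix
\section{Proofs}

\subsection{Nonparametric regression}

The conditions used in Section \ref{nonp} are as follows.
\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} The errors are i.i.d.\ with mean zero, finite variance and a uniformly continuous density $f$. We put $\omega(t)=\sup_{|y-y'|\le t}|f(y)-f(y')|$.
\item\label{A2} $\|S\|=O(1)$.
\item\label{A3} $q_n^{1/2}\omega((q_n/n)^{1/2})\to0$, with $q_n$ from (\ref{qD}).
\item\label{A4} The covariates are i.i.d.\ on $[0,1]$ with a Lipschitz density $f_X$ bounded away from zero. The functions $m$ and $f$ are Lipschitz. The kernel $k$ is a bounded symmetric density vanishing outside $[-1,1]$.
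\end{enumerate}
Under \ref{A1}, $f$ is bounded and vanishes at infinity. Since $\omega$ is subadditive and not zero, $\omega(t)\ge c\min(t,1)$ for some $c>0$. Thus \ref{A3} implies $q_n=o(n^{1/2})$.

The original and the bootstrap sample are both instances of the following array. Let $G=G_n$ be a distribution function, let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and put $e_i=G^{-1}(U_i)$. Write $\U_n(t)=n^{-1/2}\sum_i(I\{U_i\le t\}-t)$. For a deterministic vector $b$ define
$$\delta=Se+b,\qquad r=e-\delta,\qquad a_i=1-S_{ii},\qquad \xi_i=\delta_i-S_{ii}e_i .$$
Then $r_i=a_ie_i-\xi_i$, and $\xi_i$ is independent of $e_i$. Let $\Fr$ be the empirical distribution function of the $r_i$. The original sample has $G=F$ and $b=(S-I)\bm$. Given the data, the bootstrap sample has $G=\hat F_{0,n}$ and $b^*=(S-I)\hat\bm$ in place of $b$.

We write $E_i$ for integration over $e_i$ alone, and $C$ for constants that do not depend on $n$. For the array we use the following conditions.
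\begin{enumerate}[label=(\textbf{C\arabic*})]
\item\label{C1} $G$ has mean zero and bounded variance, $\|S\|=O(1)$, and $\|S\|_F^2+\|b\|^2=O(q)$, where $1\le q=O(n^\eta)$ and $0<\eta<1$. There is a set $N\subset\{1,\dots,n\}$ with $n-|N|=o(n^{1/2})$ and $\max_{i,j\in N}|S_{ij}|\to0$.
\item\label{C2} For some $s=o(n^{-1/2})$, every interval $J$ of length $|J|\ge s$ has $G$-measure at most $C|J|$.
\item\label{C3} For some $0<\gamma<(1-\eta)/4$, the quantity $t_n=E[e_1^2I\{|e_1|>n^\gamma\}]$ satisfies $qt_n=o(n^{1/2})$.
\end{enumerate}

\begin{Lemma}\label{key}
Under \ref{C1}--\ref{C3},
$$\sup_y\Big|n^{-1/2}\sum_{i\in N}\Big[I\{r_i\le y\}-G\Big(\frac{y+\xi_i}{a_i}\Big)\Big]-\U_n(G(y))\Big|=o_P(1).$$
\end{Lemma}

Centering each indicator conditionally is a standard device; see Koul (2002). Identity (\ref{cov}) below is the product-space form of the isometry for Skorokhod integrals. Step 4 uses an exchangeable pair as in Chatterjee (2007), and it bounds only a lower tail, in the spirit of Janson (1990).

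\begin{proof}
\emph{Step 1: reduction to nonnegative test functions.}
Fix $\lambda$ with $2\gamma<\lambda<(1-\eta)/2$, and put $M=n^\gamma$ and $\tau_0=n^{-\lambda}$. Enlarging $s$, we may assume that
$$n^{-1}\le s=o(n^{-1/2}),\qquad qt_n/s=o(n),$$
and that $\tau_0/s$ is a power of two. For a function $g$ let
$$A[g](y)=\sum_{i\in N}(1-E_i)g(r_i-y),\qquad A^0[g](y)=\sum_{i\in N}(1-E_i)g(e_i-y),$$
and let $\iota=I_{(-\infty,0]}$. We must show that $\|A[\iota]-A^0[\iota]\|_\infty=o_P(n^{1/2})$. It suffices to prove the lower bound $\inf_y(A[\iota]-A^0[\iota])\ge-o_P(n^{1/2})$. Applied to $(-e,-b)$, this gives the upper bound for the left-continuous version of the difference, and hence for the difference itself.

Let $\theta$ be smooth and nonincreasing, equal to one on $(-\infty,-1]$ and to zero on $[0,\infty)$. Put $\theta_\tau=\theta(\cdot/\tau)$ and $g_\tau=\theta_\tau-\theta_{2\tau}$. Then $g_\tau\ge0$ is supported in $[-2\tau,0]$, and $|g_\tau^{(l)}|\le C\tau^{-l}$ for $l\le2$. Since $0\le\iota-\theta_s\le I_{[-s,0]}$, condition \ref{C2} gives
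\begin{equation}\label{dyadic}
A[\iota]\ge A[\theta_{\tau_0}]+\sum_{\tau=s,2s,\dots,\tau_0/2}A[g_\tau]-Cns .
\end{equation}
The function $A^0[\theta_{\tau_0}]$ is an average of translates of $A^0[\iota]$ by at most $\tau_0$. By \ref{C2} and the asymptotic equicontinuity of $\U_n$, it is uniformly within $o_P(n^{1/2})$ of $A^0[\iota]$.

\emph{Step 2: the coarsest scale.}
We use the Hilbert norm $\|u\|_\tau^2=\tau^{-1}\int u^2+\tau\int u'^2$, which dominates $\|u\|_\infty^2$. Let $u_i$ be Hilbert-valued functions of $e$ with $E_iu_i=0$. The $E_i$ are commuting orthogonal projections. So for $i\ne j$ and $Q=(1-E_i)(1-E_j)$,
\begin{equation}\label{cov}
E\langle u_i,u_j\rangle=E\langle Qu_i,Qu_j\rangle .
\end{equation}
Consequently
\begin{equation}\label{poinc}
E\Big\|\sum_iu_i\Big\|^2\le\sum_iE\|u_i\|^2+\sum_{i\ne j}E\|(1-E_j)u_i\|^2 .
\end{equation}
Take $u_i=(1-E_i)[\theta_{\tau_0}(r_i-\cdot)-\theta_{\tau_0}(e_i-\cdot)]$. We have $\|\theta_\tau(x-\cdot)-\theta_\tau(x'-\cdot)\|_\tau\le C|x-x'|/\tau$. The terms on the right of (\ref{poinc}) are therefore at most $CE\delta_i^2/\tau_0^2$ and $CS_{ij}^2/\tau_0^2$, respectively. Hence
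$$E\|A[\theta_{\tau_0}]-A^0[\theta_{\tau_0}]\|_\infty^2\le Cq/\tau_0^2=o(n).$$
It remains to bound the sum in (\ref{dyadic}) from below.

\emph{Step 3: large errors.}
Fix $\tau\in[s,\tau_0]$ and write $g=g_\tau$ and $g_i=g(r_i-y)$. Put $v_i=I\{|e_i|>M\}$, $\pi=Ev_i$ and $\Gamma_i=E_i[(1-v_i)g_i]$, and note that $\pi\le t_nM^{-2}\le Cn^{-2\gamma}$. Then $(1-E_i)g_i=u_{i1}+u_{i2}+u_{i3}$, where
$$u_{i1}=(1-v_i)\Big(g_i-\frac{\Gamma_i}{1-\pi}\Big),\qquad u_{i2}=(1-E_i)(v_ig_i),\qquad u_{i3}=\frac{\pi-v_i}{1-\pi}\,\Gamma_i .$$

The term $\Gamma_i$ is a fixed function of $y+\xi_i$. By \ref{C2} its $l$th derivative is $O(\tau^{1-l})$ both in $L^\infty$ and in $L^1$, for $l\le2$. Thus $\|\Gamma_i\|_\tau^2\le C\tau$ and $\|\Gamma_i'\|^2_\tau\le C/\tau$, and (\ref{poinc}) gives
$$E\Big\|\sum_{i\in N}u_{i3}\Big\|_\tau^2\le C\pi(n\tau+q/\tau).$$

For $u_{i2}$ we have $E\|u_{i2}\|_\tau^2\le C\pi$, and we estimate the covariances directly. Fix $i\ne j$ in $N$ and condition on the other errors. Then $r_i=a_ie_i-S_{ij}e_j-c_i$ and $r_j=a_je_j-S_{ji}e_i-c_j$ with constants $c_i,c_j$. Put
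\begin{align*}
\phi_i(x,z)&=I\{|x|>M\}\,[g(a_ix-S_{ij}z-c_i-y)-g(a_ix-c_i-y)],\\
\phi_j(x,z)&=I\{|z|>M\}\,[g(a_jz-S_{ji}x-c_j-y)-g(a_jz-c_j-y)].
\end{align*}
We have $Qu_{i2}=Q\phi_i(e_i,e_j)$, and likewise for $j$. By (\ref{cov}), $E[u_{i2}u_{j2}]$ is a signed sum of the four terms $E[\phi_i(e_i,e_j)\phi_j(x,z)]$ with $x\in\{e_i,e_i'\}$ and $z\in\{e_j,e_j'\}$, where primes on errors denote independent copies.

Write each difference of $g$ as an integral of $g'$. Use $|e_jx|\le e_j^2+x^2$ and the bound $\int|g'(t-y)g'(t'-y)|\,dy\le C\tau^{-1}I\{|t-t'|\le2\tau\}$. This shows that $\int|\phi_i(e_i,e_j)\phi_j(x,z)|\,dy$ is at most
$$\frac{C|S_{ij}S_{ji}|}{\tau}\big(e_j^2I\{|z|>M\}+x^2I\{|e_i|>M\}\big)\int_0^1\!\!\int_0^1I\{|L|\le2\tau\}\,d\vartheta\,d\vartheta',$$
where $L=a_ie_i-\vartheta S_{ij}e_j-a_jz+\vartheta'S_{ji}x-c_i+c_j$. In the first summand integrate first over $e_i$, and in the second first over $z$. The weight does not involve that variable, and for large $n$ its coefficient in $L$ has modulus in $[1/2,2]$. So \ref{C2} supplies a factor $C\tau$, and the expectation is at most
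$$C|S_{ij}S_{ji}|(t_n+\pi Ee_1^2)\le C|S_{ij}S_{ji}|\,t_n .$$
The same argument applies with $\tau g'$ in place of $g$. As $\sum_{i,j}|S_{ij}S_{ji}|\le\|S\|_F^2$, we obtain $E\|\sum_{i\in N}u_{i2}\|_\tau^2\le C(n\pi+qt_n/\tau)$.

Summing over the dyadic values of $\tau$, the terms $u_{i2}$ and $u_{i3}$ contribute to (\ref{dyadic}) a function whose expected supremum norm is at most
$$C(n\pi)^{1/2}\log n+C(qt_n/s)^{1/2}=o(n^{1/2}).$$

\emph{Step 4: bounded errors.}
Condition on all the $v_i$ and on the errors with index outside $N'=\{i\in N:v_i=0\}$. The remaining errors are i.i.d.\ on $[-M,M]$, and their law still satisfies \ref{C2}. Until the end of the proof, expectations refer to this conditional law, indices run over $N'$, and the bounds are uniform in the conditioning. In this notation $\sum_{i\in N}u_{i1}$ becomes $A=\sum_i(1-E_i)g_i$. Fix an integer $l\ge2$; constants may now depend on $l$.

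We first note a moment bound. Let $K\subset N'$ have at most $l$ elements, and let $S_{KK}$ be the corresponding submatrix. For large $n$, the inverse of $I-S_{KK}$ has norm at most two on $\ell^\infty$. Given the errors outside $K$, the event that $(r_j)_{j\in K}$ lies in a cube of side $s$ therefore confines $(e_j)_{j\in K}$ to a cube of side $2s$. By covering,
$$P(r_j\in J_j\text{ for all }j\in K)\le\prod_{j\in K}C|J_j|$$
for intervals $J_j$ of length at least $s$. Let each $\chi_j$ be a nonnegative linear combination of indicators of such intervals. Expanding the $l$th power and bounding repeated factors by their suprema gives
\begin{equation}\label{mom}
\Big\|\sum_j\chi_j(r_j)\Big\|_{L^l}\le C\Big(\sum_j\int\chi_j+\max_j\|\chi_j\|_\infty\Big).
\end{equation}

Let a superscript $(i)$ mean that $e_i$ is replaced by an independent copy $e_i'$. Let $E'$ integrate over the copies, and put $\Delta_i=e_i'-e_i$. The function $\Psi(x)=x_-^{2l-1}$, where $x_-=\max(-x,0)$, is convex. By exchangeability, and since $g\ge0$,
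$$E[A\Psi(A)]=\sum_iE\big[g_i^{(i)}(\Psi(A^{(i)})-\Psi(A))\big]\ge E[\Psi'(A)V],\qquad V=\sum_iE'\big[g_i^{(i)}(A^{(i)}-A)\big].$$
This says that $EA_-^{2l}\le(2l-1)E[A_-^{2l-2}V]$. By H\"older's inequality,
\begin{equation}\label{stein}
\|A_-\|_{L^{2l}}^2\le(2l-1)\|V\|_{L^l}.
\end{equation}

To bound $V$, put $\rho(x,d)=g(x-d)-g(x)+dg'(x)$ and $z_j=(1-E_j)g'(r_j-y)$. Then
$$A^{(i)}-A=(g_i^{(i)}-g_i)-\Delta_i\sum_{j\ne i}S_{ji}z_j+\sum_{j\ne i}(1-E_j)\rho(r_j-y,S_{ji}\Delta_i).$$
Split $V=V_0+V_1+V_2$ accordingly. We have $E'g_i^{(i)}\le C\tau$ and $|\Delta_i|\le2M$. In particular $|V_0|\le Cn\tau$.

The term $V_1$ is a bilinear form in the vectors $(E'[g_i^{(i)}\Delta_i])_i$ and $z$, and its matrix has bounded operator norm. Also $\|z\|^2\le C\tau^{-2}n_\tau+Cn$, where $n_\tau=\#\{j:|r_j-y|\le2\tau\}$, and $\|n_\tau\|_{L^l}\le Cn\tau$ by (\ref{mom}). Therefore
$$\|V_1\|_{L^l}\le CM\tau n^{1/2}(n/\tau)^{1/2}=CMn\tau^{1/2}.$$

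For $V_2$ we use $|\rho(x,d)|\le C\tau^{-2}|d|\min(|d|,\tau)I\{|x|\le2\tau+|d|\}$, a bound that increases with $|d|$. With $d_{ji}=2M|S_{ji}|$ it gives $|V_2|\le C\sum_j(1+E_j)\chi_j(r_j)$, where
$$\chi_j(x)=\tau^{-1}\sum_id_{ji}\min(d_{ji},\tau)I\{|x-y|\le2\tau+d_{ji}\}.$$
Here $\sum_j\int\chi_j\le6\sum_{i,j}d_{ji}^2\le CqM^2$ and $\|\chi_j\|_\infty\le\sum_id_{ji}\le CMn^{1/2}$. So (\ref{mom}) yields $\|V_2\|_{L^l}\le C(qM^2+Mn^{1/2})$.

Altogether
$$\|V\|_{L^l}\le C(Mn\tau_0^{1/2}+qM^2)\le Cn^{1-c},\qquad c=\min(\lambda/2-\gamma,\,1-\eta-2\gamma)>0 .$$
By (\ref{stein}), $P(A(y)<-n^{1/2-c/4})\le Cn^{-lc/2}$ for every $y$.

Each $r_i$ is confined to a fixed interval of length $CMn^{1/2}\le Cn$. Hence $A$ vanishes outside a fixed union of $n$ intervals of length $Cn$. Its Lipschitz constant is at most $Cn/\tau\le Cn^2$. Take $l$ large, and apply a union bound over $O(n^4)$ grid points and $O(\log n)$ scales. With probability tending to one, the terms $u_{i1}$ then contribute at least $-Cn^{1/2-c/4}\log n$ to (\ref{dyadic}), simultaneously for all $y$.
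\end{proof}

Call a sequence of functions $B_n$ \emph{equicontinuous} if it is uniformly bounded and
$$\sup\{|B_n(y)-B_n(y')|:|\arctan y-\arctan y'|\le\epsilon_n\}\to0\quad\text{whenever }\epsilon_n\to0 .$$
Random functions of the form $\U_n\circ F+O_P(1)f+o_P(1)$ have this property, uniformly over the outcomes in events whose probability is arbitrarily close to one for large $n$. Our lemmas hold for every deterministic sequence satisfying their hypotheses. By restriction to such events they therefore apply conditionally when the hypotheses hold in probability. We use this without further comment.

\begin{Lemma}\label{osc}
Assume \ref{C1}. Let $G=\phi+n^{-1/2}B_n$, where $\phi=\phi_n$ has a bounded Lipschitz constant and $B_n$ is equicontinuous. Then \ref{C2} holds, and
$$n^{-1}\sum_{i\in N}E\sup_y\big|B_n((y+\xi_i)/a_i)-B_n(y)\big|\to0 .$$
\end{Lemma}

\begin{proof}
Choose $s=o(n^{-1/2})$ so that $n^{1/2}s$ exceeds the oscillation of $B_n$ on every interval of length $2n^{-1/2}$. Intervals of length $s$ then have $G$-measure at most $Cs$, and \ref{C2} follows by covering. For the second claim use $|\arctan((y+\xi_i)/a_i)-\arctan y|\le C(|\xi_i|+|S_{ii}|)$ and $\sum_iE(\xi_i^2+S_{ii}^2)\le Cq=o(n)$.
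\end{proof}

\begin{Lemma}\label{exp1}
Assume \ref{A1} and \ref{A2}. Let $G=F+n^{-1/2}B_n$ have mean zero and bounded variance, with $B_n$ equicontinuous. Suppose that $\sum_i|S_{ii}|+\|S\|_F^2+\|b\|^2=O(q)$, where $q\ge1$ satisfies the rate condition in \ref{A3}. Then, uniformly on $\R$,
$$n^{1/2}(\Fr-G)=\U_n\circ G+f\,n^{-1/2}\one^T\delta+o_P(1).$$
\end{Lemma}

\begin{proof}
Since $q=o(n^{1/2})$, conditions \ref{C1} and \ref{C3} hold with $\eta=1/2$, $\gamma=1/10$ and $N=\{i:\sum_jS_{ij}^2\le(qn^{-1/2})^{1/2}\}$. By Lemmas \ref{key} and \ref{osc} it remains to show that, uniformly in $y$,
\begin{equation}\label{comp}
\sum_{i\in N}\big[F((y+\xi_i)/a_i)-F(y)\big]=f(y)\one^T\delta+o_P(n^{1/2}).
\end{equation}
Let $t=(q/n)^{1/2}$. Let $\tilde F$, with density $\tilde f$, be the convolution of $F$ with the uniform law on $[-t,t]$. Then
$$\|\tilde F-F\|_\infty\le t\omega(t)=o(n^{-1/2}),\qquad\|\tilde f-f\|_\infty\le\omega(t),\qquad\|\tilde f'\|_\infty\le L:=\omega(t)/t,$$
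and $qL=o(n^{1/2})$. So we may replace $F$ by $\tilde F$ on the left of (\ref{comp}).

For $z>0$, the bound on $\tilde f'$ and Chebyshev's inequality give $\tilde f(z)^2/(2L)\le1-\tilde F(z)\le C/z^2$, and similarly for $z<0$. Hence $|z|\tilde f(z)\le CL^{1/2}$. Removing the factors $1/a_i$ thus costs at most $CL^{1/2}\sum_i|S_{ii}|\le Cq^{1/2}(qL)^{1/2}=o(n^{1/2})$. By Taylor's formula and $\|\xi\|^2=O_P(q)$,
$$\sum_{i\in N}[\tilde F(y+\xi_i)-\tilde F(y)]=f(y)\sum_{i\in N}\xi_i+O\big(\omega(t)n^{1/2}\|\xi\|+L\|\xi\|^2\big),$$
and the remainder is $o_P(n^{1/2})$. Finally, $|\sum_{i\notin N}\xi_i|\le(n-|N|)^{1/2}\|\xi\|$ and $\sum_iS_{ii}e_i=O_P(q^{1/2})$ are both $o_P(n^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Part (a) is Lemma \ref{exp1} with $G=F$.

Let $\Pi=n^{-1}\one\one^T$. Centering the residuals replaces $S$ by $S+\Pi(I-S)$ and $b$ by $(I-\Pi)b$. The matrix $\Pi(I-S)$ has rank at most one and bounded norm, so its Frobenius norm and the absolute sum of its diagonal are bounded. The lemma therefore applies again, now with $\one^T\delta=\one^Te$, and gives
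\begin{equation}\label{F0}
n^{1/2}(\hat F_{0,n}-F)=\U_n\circ F+f\,n^{1/2}\bar\eps+o_P(1).
\end{equation}
This proves the first claim in (c).

The mean squared difference between the centered residuals and the errors tends to zero. Hence the Wasserstein distance $d_2(\hat F_{0,n},F)$ tends to zero in probability; see Bickel and Freedman (1981, Section 8). Also $\|b^*\|\le\|b\|+\|S-I\|\,\|\hat\bm-\bm\|=O_P(q_n^{1/2})$. Together with (\ref{F0}), this shows that Lemma \ref{exp1} applies to the bootstrap sample.

We now couple through quantiles, as in Neumeyer and Van Keilegom (2017). Take new uniform variables $U_i^*$, with empirical process $\U_n^*$, and put $\eps_i^*=\hat F_{0,n}^{-1}(U_i^*)$ and $\eps_i'=F^{-1}(U_i^*)$. Let $R_n'$ be computed from the responses $\bm+\eps'$. The two expansions give
$$R_n^*-R_n'=\big(\U_n^*\circ\hat F_{0,n}-\U_n^*\circ F\big)+f\,n^{-1/2}\one^TS(\eps^*-\eps')+f\,n^{-1/2}\one^T(b^*-b)+o_P(1).$$
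The first term is uniformly $o_P(1)$. The coefficient of $f$ in the second has conditional mean zero and variance at most $\|S\|^2d_2(\hat F_{0,n},F)^2$. The third term is $D_nf$. This proves the coupling in (b), and hence the sufficiency of $D_n=o_P(1)$. The same argument for centered bootstrap residuals completes (c).

For necessity choose $y$ with $f(y)>0$. By (a), $R_n(y)-f(y)n^{-1/2}\one^Tb$ is tight, so every subsequence has a further subsequence along which it converges in law. For each $\epsilon>0$, a law on $\R$ has bounded Lipschitz distance bounded away from zero from its translates by $|t|\ge\epsilon$. So (\ref{cons}) forces $D_n=o_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $k_{ij}=k_h(X_i-X_j)$, $K_i=\sum_jk_{ij}$ and $\rho_n=(\log n/(nh))^{1/2}$. Bernstein's inequality and a union bound give
$$\max_i\Big|K_i/n-\int k_h(X_i-u)f_X(u)\,du\Big|=O_P(\rho_n).$$
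The integral is bounded away from zero and infinity. So, with probability tending to one, the row and column sums of $S$ are bounded and $0\le S_{ij}\le C/(nh)$. Also $|b_i|\le Ch$. Thus $\|S\|=O_P(1)$ and $q_n=O_P(h^{-1}+nh^2)=o_P(n^{1/2})$, and Theorem \ref{th1} applies given the covariates.

The sum $\sum_ik_{ij}|K_i^{-1}-K_j^{-1}|$ is $O_P(h+\rho_n)$ uniformly over $X_j\in[2h,1-2h]$. It is $O_P(1)$ uniformly over the remaining $O_P(nh)$ indices. Hence
$$\Sigma_n:=\sum_{i,j}k_{ij}|K_i^{-1}-K_j^{-1}|=O_P(nh+n\rho_n).$$
Let $w=S^T\one-\one$. By symmetry of $k$,
$$w_j=\sum_ik_{ij}(K_i^{-1}-K_j^{-1}),\qquad\one^Tb=\tfrac12\sum_{i,j}k_{ij}(m(X_j)-m(X_i))(K_i^{-1}-K_j^{-1}).$$
Therefore $\|w\|^2=O_P(\Sigma_n)=o_P(n)$ and $|\one^Tb|+|w^Tb|\le Ch\Sigma_n=o_P(n^{1/2})$. It follows that $D_n=n^{-1/2}w^T(S\eps+b)=o_P(1)$ and $\one^T(\hat\bm-\bm)=\one^T\eps+o_P(n^{1/2})$. Parts (a) and (b) of Theorem \ref{th1} give the result.
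\end{proof}

\subsection{Linear model}

Theorem \ref{th4} uses the following conditions.
\begin{enumerate}[label=(\textbf{AL\arabic*})]
\item\label{AL1} $H\one=\one$ and $\max_i\ell_i\to0$.
\item\label{AL2} The errors are i.i.d.\ with mean zero and $E|\eps_1|^7<\infty$. The density has three continuous derivatives, and $\sup_y(1+y^2)|f^{(l)}(y)|<\infty$ for $l=0,\dots,3$.
\end{enumerate}
Now $S=H$, $b=b^*=0$, $a_i=1-\ell_i$ and $\hat F_{0,n}=\hat F_n$. Put $\bar\ell=p/n$. We repeatedly use $\sum_jH_{ij}^2=\ell_i$. It implies $E\xi_i^4+E\delta_i^4\le C\ell_i^2$ when $G$ has a bounded fourth moment. Moreover, by the Marcinkiewicz--Zygmund inequality, $E|\hat\eps_i|^\nu\le CE|\eps_1|^\nu$ for $\nu\ge2$. So the $\nu$th absolute moment of $\hat F_n$ is $O_P(1)$ whenever that of $F$ is finite.

Define a linear operator and a family of seminorms by
$$T_G\phi(y)=n^{-1}\sumi E\phi\Big(\frac{y+\xi_i}{a_i}\Big),\qquad|\phi|_{u,v}=\max_{1\le l\le u}\sup_y(1+|y|)^v|\phi^{(l)}(y)| .$$
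Then $E\Fr=T_GG$. Put $\bar F=T_FF=E\hat F_n$. If $G$ has mean zero and bounded variance, then
\begin{equation}\label{T}
|\bar F|_{4,2}\le C,\qquad|\bar F-F|_{2,1}\le C\bar\ell,\qquad\|(T_G-I)\phi\|_\infty\le C\bar\ell\,|\phi|_{2,1}.
\end{equation}
The first bound follows from $1+|y|\le(1+|y+x|)(1+|x|)$. For the third, a second order expansion in the centered variable $\xi_i$ costs $C\ell_i\|\phi''\|_\infty$, and removing the factor $1/a_i$ costs $C\ell_i\sup_y|y\phi'(y)|$. The second follows by applying the same two steps to $f$ and $f'$ with the weight $1+|y|$, using $E[\xi_i^2(1+|\xi_i|)]\le C\ell_i$ and $|a_i^{-l}-1|\le C\ell_i$.

\begin{Lemma}\label{ES}
Let $G$ have a bounded fourth moment.
\begin{enumerate}[label=(\alph*)]
\item If $Z$ is a twice differentiable Hilbert-valued function of $e$ with $\|\partial_j^2Z\|\le c_j$, then $E\|Z-EZ\|^2\le C\sum_j(E\|\partial_jZ\|^2+c_j^2)$.
\item Let $\psi$ be smooth with compact support, and put $\Lambda(R)=-\int R\psi'$. If $\|S\|=O(1)$, then $n^{1/2}\int\psi\,d\Fr$ has bounded variance. Consequently, if the fourth moments of $F$ and $\hat F_{0,n}$ are finite and $O_P(1)$ respectively, consistency implies $E^*\Lambda(R_n^*)-E\Lambda(R_n)=o_P(1)$.
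\end{enumerate}
\end{Lemma}

\begin{proof}
Let a superscript $j$ denote evaluation at $e_j=0$. The inequality of Efron and Stein (1981) gives $E\|Z-EZ\|^2\le\sum_jE\|Z-Z^j\|^2$. Now $\|Z-Z^j\|\le|e_j|\,\|(\partial_jZ)^j\|+c_je_j^2$. The variable $(\partial_jZ)^j$ is independent of $e_j$ and lies within $c_j|e_j|$ of $\partial_jZ$. This proves (a).

For $Z=\sum_i\psi(r_i)$ the gradient is $(I-S)^T(\psi'(r_i))_i$, and $c_j\le C$. This gives the variance bound in (b). For the last claim, apply (\ref{cons}) to $\Lambda-E\Lambda(R_n)$ truncated at $\pm K$. Because the variances are bounded, the truncation errors for the centered variables are $O_P(1/K)$. Since truncation is monotone and $K$ is arbitrary, the difference of the means must tend to zero.
\end{proof}

\begin{Lemma}\label{exp2}
Assume \ref{AL1}, and let $\nu,\eta,p$ be as in Theorem \ref{th4}(b). Let $G=\phi+n^{-1/2}B_n$ have mean zero and a bounded $\nu$th absolute moment, with $|\phi|_{4,2}=O(1)$ and $B_n$ equicontinuous. Then, uniformly on $\R$,
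$$n^{1/2}(\Fr-T_GG)=\U_n\circ G+\phi'\,n^{1/2}\bar e+o_P(1).$$
\end{Lemma}

\begin{proof}
Take $N=\{1,\dots,n\}$ and $q=p$. Since $t_n\le Cn^{-\gamma(\nu-2)}$ and $\eta<\nu/(\nu+2)$, condition \ref{C3} holds for $\gamma$ close to $(1-\eta)/4$. We also have $\sum_i\xi_i=n\bar e+O_P(p^{1/2})$. By Lemmas \ref{key} and \ref{osc} it therefore suffices to show that $\|Z-EZ\|_\infty=o_P(n^{1/2})$, where
$$Z(y)=\sumi\big[\phi((y+\xi_i)/a_i)-\phi(y)-\phi'(y)\xi_i\big].$$
Apply Lemma \ref{ES}(a) with the norm $\|\cdot\|_\tau$ of Step 2 above, taking $\tau=1$. We have
$$\partial_jZ=\sum_{i\ne j}H_{ij}\chi_i,\qquad\chi_i=a_i^{-1}\phi'((\cdot+\xi_i)/a_i)-\phi'.$$
The bound on $|\phi|_{4,2}$ gives $\|\chi_i\|_\tau\le C(|\xi_i|+\ell_i)$ and $\|\partial_j^2Z\|_\tau\le C\ell_j$. The off-diagonal part of $H$ has bounded operator norm, so $\sum_j\|\partial_jZ\|_\tau^2\le C\sum_i\|\chi_i\|_\tau^2$. Hence $E\|Z-EZ\|_\infty^2\le Cp=o(n)$.
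\end{proof}

The bootstrap mean also depends on $\hat F_n$ through the law of the $\xi_i$. We control this dependence by a weighted distance of Zolotarev type,
$$\zeta_n=\sup\Big\{\Big|\int\rho\,d(\hat F_n-F)\Big|:\rho\in C^2(\R),\ |\rho''(x)|\le1+|x|\text{ for all }x\Big\}.$$

\begin{Lemma}\label{zeta}
Under \ref{AL1} and \ref{AL2}, $E\zeta_n\le C(\bar\ell+n^{-1/2})$.
\end{Lemma}

\begin{proof}
Both laws have mean zero, so we may assume that $\rho(0)=\rho'(0)=0$. Then $\rho=\int\rho''(t)\kappa_t\,dt$, where $\kappa_t(x)=(x-t)_+$ for $t>0$ and $\kappa_t(x)=(t-x)_+$ for $t<0$. With $\delta=H\eps$, Taylor's formula bounds $\zeta_n$ by
$$\int(1+|t|)\Big(\Big|\frac1n\sum_i\kappa_t(\eps_i)-E\kappa_t(\eps_1)\Big|+\Big|\frac1n\sum_i\kappa_t'(\eps_i)\delta_i\Big|\Big)dt+\frac1n\sum_i(1+|\eps_i|+|\delta_i|)\delta_i^2 .$$
The last sum has expectation $O(\bar\ell)$. The first absolute value has expectation at most $Cn^{-1/2}(1+|t|)^{-5/2}$.

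For the second, let $z$ be the vector with entries $\kappa_t'(\eps_i)-E\kappa_t'(\eps_1)$. Then
$$\sum_i\kappa_t'(\eps_i)\delta_i=(Hz)^TH\eps+E\kappa_t'(\eps_1)\,\one^T\eps .$$
We have $E\|Hz\|^2\le pP(|\eps_1|>|t|)$ and $E\|H\eps\|^2=p\sigma^2$. So the expected modulus of this sum is at most $C(p+n^{1/2})(1+|t|)^{-7/2}$. Integration over $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Write $G=\hat F_n$, and let $\sigma_G^2$ be its variance.

\emph{Part (b).} Lemma \ref{exp2}, applied to the original sample with $\phi=F$, gives
\begin{equation}\label{Bn}
B_n:=n^{1/2}(G-\bar F)=R_n-ER_n=\U_n\circ F+f\,n^{1/2}\bar\eps+o_P(1).
\end{equation}
By (\ref{T}) the lemma then applies to the bootstrap sample with $\phi=\bar F$, and $\|\bar F'-f\|_\infty\to0$. Also $\|G-F\|_\infty+d_2(G,F)=o_P(1)$. The quantile coupling from the proof of Theorem \ref{th1} now gives
\begin{equation}\label{couple}
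\|(R_n^*-E^*R_n^*)-(R_n'-ER_n)\|_\infty=o_P(1).
\end{equation}
This proves (b).

\emph{Sufficiency in (a).} Let $p=o(n^{3/4})$. As $3/4<7/9$, relations (\ref{Bn}) and (\ref{couple}) hold, and it remains to compare the means. We have
\begin{align*}
E^*R_n^*-ER_n&=n^{1/2}\big[(T_G-I)G-(T_F-I)F\big]\\
&=(T_G-I)B_n+n^{1/2}(T_G-I)(\bar F-F)+n^{1/2}(T_G-T_F)F .
\end{align*}
Uniformly on $\R$, the first term is $o_P(1)$ by Lemma \ref{osc}, and the second is $O_P(n^{1/2}\bar\ell^2)$ by (\ref{T}).

In the third term replace the errors in $\xi_i$ one at a time, as in Lindeberg's method. This gives
\begin{equation}\label{lind}
(T_G-T_F)F(y)=\frac1n\sum_i\sum_{j\ne i}\int\rho_{ij}\,d(G-F),
\end{equation}
where $\rho_{ij}(x)=E^*F((y+\xi_{ij}+H_{ij}x)/a_i)$. Here $\xi_{ij}=\sum_{l\ne i,j}H_{il}e_l$, with independent $e_l$ that have law $G$ for $l<j$ and law $F$ for $l>j$. Since $|\rho_{ij}''|\le CH_{ij}^2$, the expression (\ref{lind}) is at most $C\bar\ell\zeta_n$ in modulus. By Lemma \ref{zeta},
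$$\|E^*R_n^*-ER_n\|_\infty=O_P(n^{1/2}\bar\ell^2)+o_P(1)=o_P(1).$$

\emph{Necessity in (a).} Passing to a subsequence, suppose that $\bar\ell\ge cn^{-1/4}$ with $c>0$. We still have $\bar\ell\to0$ by \ref{AL1}, and $\zeta_n=O_P(\bar\ell)$. Moreover
$$\sigma_G^2=n^{-1}\eps^T(I-H)\eps=\sigma^2(1-\bar\ell)+O_P(n^{-1/2}).$$
For smooth $\psi$ with compact support put
$$\mathcal L_G\psi(x)=\frac1n\sumi E^*[\psi(a_ix-\xi_i)-\psi(x)],\qquad\mathcal A\psi(x)=-x\psi'(x)+\tfrac12\sigma^2\psi''(x).$$
Here the errors in $\xi_i$ have law $G$, and $\mathcal L_F$ is defined in the same way with law $F$. With $\Lambda$ as in Lemma \ref{ES},
\begin{equation}\label{dual}
n^{-1/2}\big(E^*\Lambda(R_n^*)-E\Lambda(R_n)\big)=\int\mathcal L_G\psi\,d(G-F)+\int(\mathcal L_G-\mathcal L_F)\psi\,dF .
\end{equation}

We have $E^*\xi_i^2=\sigma_G^2\ell_i(1-\ell_i)$ and $E^*|\xi_i|^3=O_P(\ell_i^{3/2})$, uniformly in $i$. Taylor's formula therefore shows that $\bar\ell^{-1}\mathcal L_G\psi-\mathcal A\psi$ and its second derivative tend to zero uniformly, in probability. The same holds for $\mathcal L_F$. The first integral in (\ref{dual}) is thus $\bar\ell\int\mathcal A\psi\,d(G-F)+o_P(\bar\ell\zeta_n)$. By the variance bound of Lemma \ref{ES}(b), applied to $\mathcal A\psi$,
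$$\int\mathcal A\psi\,d(G-F)=\int\mathcal L_F\mathcal A\psi\,dF+O_P(n^{-1/2})=\bar\ell\,E\mathcal A^2\psi(\eps_1)+o_P(\bar\ell).$$

The second integral in (\ref{dual}) has the form (\ref{lind}), now with $\rho_{ij}(x)=E^*\psi(a_i\eps'-\xi_{ij}-H_{ij}x)$ and an independent $\eps'\sim F$. Uniformly in $i$, $j$ and $x$,
$$\rho_{ij}''(x)=H_{ij}^2\big[E\psi''(\eps_1)+(1+|x|)\,O_P(\max_l\ell_l^{1/2})\big].$$
So this integral equals $\frac12\bar\ell(1+o(1))(\sigma_G^2-\sigma^2)E\psi''(\eps_1)+o_P(\bar\ell\zeta_n)$. Altogether
$$E^*\Lambda(R_n^*)-E\Lambda(R_n)=n^{1/2}\bar\ell^2(c_\psi+o_P(1)),\qquad c_\psi=E\big[\mathcal A^2\psi(\eps_1)-\tfrac12\sigma^2\psi''(\eps_1)\big].$$

For $\psi(x)=x^2$ one has $\mathcal A^2\psi(x)=4x^2-2\sigma^2$, and so $c_\psi=\sigma^2$. Take $\psi(x)=x^2\chi(x/K)$ with a smooth cutoff $\chi$ equal to one near zero. By dominated convergence, $c_\psi>0$ for large $K$. Since $n^{1/2}\bar\ell^2\ge c^2$, Lemma \ref{ES}(b) shows that the bootstrap is inconsistent.
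\end{proof}

\subsection{Verification of Example \ref{ex1}}\label{pfex}

We use the notation of the proof of Theorem \ref{th2}. In both cases $\|S\|=O_P(1)$, $\Sigma_n=O_P(nh+n\rho_n)$ and $\|w\|^2=o_P(n)$. Hence $D_n=n^{-1/2}w^Tb+o_P(1)$.

(i) Put $u_i=(1-X_i)/h$. Bernstein's inequality gives, uniformly in $i$ and in those $j$ with $u_j\le1$,
\begin{align*}
b_i&=-h(1-u_i)_++O_P(h^2+h\rho_n),\\
w_j&=\int_0^{u_j+1}\frac{dv}{\min(2,1+v)}-1+O_P(\rho_n)=\log2-1+\frac{u_j}2+O_P(\rho_n).
\end{align*}
Thus $q_n=O_P(h^{-1}+nh^3)=O_P(n^{1/4})$, and Theorem \ref{th1} applies. In probability,
$$D_n\to-c^{1/2}\int_0^1(1-u)\Big(\log2-1+\frac u2\Big)du=c^{1/2}\Big(\frac5{12}-\frac{\log2}2\Big)\ne0 ,$$
so the bootstrap is inconsistent.

(ii) Now $b=0$, $b^*=(S^2-S)\eps$ and $\one^Tb^*=n^{1/2}D_n=o_P(n^{1/2})$. The diagonal entries of $S$, and the squared row norms of $S$ and $S^2$, are uniformly $O_P(n^{-1/2})$. Take a smooth $\psi$ with compact support and $E\psi''(\eps_1)\ne0$. In either sample,
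\begin{align*}
E\psi(r_i)-E\psi(e_1)={}&-S_{ii}E[e_1\psi'(e_1)]-E\xi_i\,E\psi'(e_1)+\tfrac12E\xi_i^2\,E\psi''(e_1)\\
&+O\big(S_{ii}^2+S_{ii}E|\xi_i|+E|\xi_i|^3\big),
\end{align*}
and the remainders sum to $O_P(n^{1/4})$. Since $d_2(\hat F_{0,n},F)=o_P(1)$, subtracting the two expansions gives
$$E^*\Lambda(R_n^*)-E\Lambda(R_n)=\tfrac12E\psi''(\eps_1)\,n^{-1/2}\|b^*\|^2+o_P(1).$$

There are constants $c_1,c_2>0$ for which the following holds with probability tending to one. At least $c_1n^2h$ pairs satisfy $h<|X_i-X_j|\le3h/2$, and for each of them $S_{ij}=0$ and $(S^2)_{ij}\ge c_1/(nh)$. Hence $\|S^2-S\|_F^2\ge c_2n^{1/2}$. By the Paley--Zygmund inequality, the Gaussian quadratic form $\|b^*\|^2$ exceeds half its mean $\|S^2-S\|_F^2$ with probability at least $1/12$. Lemma \ref{ES}(b) now shows that the bootstrap is inconsistent. \hfill$\Box$

\bigskip
\begin{center}{\Large\bf References}\end{center}

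\bib Akritas, M.G. and Van Keilegom, I. (2001). Non-parametric estimation of the residual distribution. {\it Scand. J. Statist.} {\bf 28}, 549--567.

\bib Bickel, P.J. and Freedman, D.A. (1981). Some asymptotic theory for the bootstrap. {\it Ann. Statist.} {\bf 9}, 1196--1217.

\bib Chatterjee, S. (2007). Stein's method for concentration inequalities. {\it Probab. Theory Related Fields} {\bf 138}, 305--321.

\bib Chen, G. and Lockhart, R.A. (2001). Weak convergence of the empirical process of residuals in linear models with many parameters. {\it Ann. Statist.} {\bf 29}, 748--762.

\bib Efron, B. and Stein, C. (1981). The jackknife estimate of variance. {\it Ann. Statist.} {\bf 9}, 586--596.

\bib Hu, Y., Li, H. and Xia, X. (2026). Model checking for regressions based on weighted residual processes with diverging number of predictors. arXiv:2604.14649.

\bib Janson, S. (1990). Poisson approximation for large deviations. {\it Random Structures Algorithms} {\bf 1}, 221--229.

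\bib Koul, H.L. (2002). {\it Weighted Empirical Processes in Dynamic Nonlinear Models}, 2nd ed. Springer, New York.

\bib Koul, H.L. and Lahiri, S.N. (1994). On bootstrapping M-estimated residual processes in multiple linear regression models. {\it J. Multivariate Anal.} {\bf 49}, 255--265.

\bib Mammen, E. (1996). Empirical process of residuals for high-dimensional linear models. {\it Ann. Statist.} {\bf 24}, 307--335.

\bib Neumeyer, N. (2009). Smooth residual bootstrap for empirical processes of non-parametric regression residuals. {\it Scand. J. Statist.} {\bf 36}, 204--228.

\bib Neumeyer, N. and Van Keilegom, I. (2010). Estimating the error distribution in nonparametric multiple regression with applications to model testing. {\it J. Multivariate Anal.} {\bf 101}, 1067--1078.

\bib Neumeyer, N. and Van Keilegom, I. (2017). Bootstrap of residual processes in regression: to smooth or not to smooth? arXiv:1712.02685. Published in {\it Biometrika} {\bf 106} (2019); we refer to the arXiv version.

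\bib Portnoy, S. (1986). Asymptotic behavior of the empiric distribution of M-estimated residuals from a regression model with many parameters. {\it Ann. Statist.} {\bf 14}, 1152--1170.

\bib Tan, F., Guo, X. and Zhu, L. (2022). Weighted residual empirical processes, martingale transformations, and model specification tests for regressions with diverging number of parameters. arXiv:2201.12537.

\end{document}
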